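\documentclass[prd,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\usepackage{bm}
\allowdisplaybreaks[4]
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Induced fission-like process of the $X(3872)$ with rescattering summed to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fission-like process $D^0X(3872)\to D^0D^0\bar D^0$ has so far been calculated in the impulse approximation. However, the incoming meson is identical to a constituent of the molecule and feels the force that binds it. We sum this rescattering to all orders for a zero-range force. At threshold it cancels the impulse amplitude exactly and leaves a larger term, so that the cross section depends on the binding energy as $E_B^{0.101}$ instead of $E_B^{1/2}$. For a pointlike transition vertex, the momentum distribution and the cross section are obtained in closed form, up to one pure number that we bound within 5\%. For a stable molecule with $E_B=0.1$~MeV and a beam momentum of 1~eV, the cross section is about $10^5$~b, some 400 times the impulse value. The enhancement is about 6 at the breakup threshold, and about 8 when the $D^{*0}$ width is much larger than $E_B$. Even the largest of these rates is more than two orders of magnitude too small for a chain reaction.
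\end{abstract}

\maketitle

\section{Introduction}

The $X(3872)$~\cite{Belle} lies within a fraction of an MeV of the $D^0\bar D^{*0}$ threshold. It is widely treated as an $S$-wave molecule~\cite{Tornqvist,Voloshin} with the flavor wave function
\begin{align}
|X\rangle=\frac{1}{\sqrt2}\left(|\bar D^{*0}D^0\rangle-|D^{*0}\bar D^0\rangle\right).\label{wf}
\end{align}
Its quantum numbers $J^P=1^+$ exclude a decay into $D^0\bar D^0$. He, Chen, Liu and Liu~\cite{He} pointed out that a passing $D^0$ meson lifts this restriction through the reaction
\begin{align}
D^0+X(3872)\to D^0+D^0+\bar D^0,\label{reaction}
\end{align}
which they called an induced fission-like process. They found a cross section of order 1000~b at a beam momentum of 1~eV, and suggested that the emitted mesons could sustain a chain reaction. Related reactions were studied in Refs.~\cite{HeLiu,NewReaction}.

The calculation of Ref.~\cite{He} uses the impulse approximation (IA), in which the projectile is a plane wave until it converts the vector meson. But the projectile in Eq.~(\ref{reaction}) is identical to a constituent, so it interacts resonantly with the $\bar D^{*0}$. In elastic scattering this is known to be a large effect. Canham, Hammer and Springer~\cite{Canham} solved the three-body equation numerically and found a $D^0X$ scattering length $a_{DX}=-9.7a$, where $a$ is the scattering length of the constituents. Braaten and Hammer~\cite{BH1,BH2} found the short-distance exponent $s=0.60119$ of the same system and computed the energy dependence of $D^0X$ production from a point source. For cold atoms, Petrov, Salomon and Shlyapnikov~\cite{Petrov} showed that an exponent of this kind controls the collisional relaxation of shallow molecules. To our knowledge, the reaction (\ref{reaction}) has not been treated with three-body dynamics.

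In this work we keep the zero-range molecule and the transition mechanism of Ref.~\cite{He}, and include the rescattering to all orders. The three-body equation, the value of $s$ and the idea of scaling come from the papers just cited. We add a proof that the rescattering series converges at threshold, the cancellation of the impulse term, the amplitude in closed form, and its absolute normalization with two-sided bounds. We also solve the problem at the breakup threshold and for a short-lived molecule.

\section{Cross sections}

Let $m$ and $M$ be the $D^0$ and $D^{*0}$ masses, $\mu$ their reduced mass, and $\gamma=1/a=\sqrt{2\mu E_B}$ the binding momentum. We write $\int_{\bm p}=\int d^3p/(2\pi)^3$ and
\begin{align}
r=\sin\theta=\frac{m}{m+M}=0.48166,\qquad c=\cos\theta .
\end{align}
The beam has laboratory momentum $p_1=mv$ and center-of-mass momentum $k=p_1/(1+r)$. The final $D^0$ mesons have center-of-mass momenta $\bm k_{1,2}$, and the $\bar D^0$ has $\bm k_3=-\bm k_1-\bm k_2$. With nonrelativistic kinematics,
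\begin{align}
\sigma v=\frac16\sum_{\rm pol}\int_{\bm k_1}\int_{\bm k_2}2\pi\,\delta\Big(Q-\sum_i\frac{k_i^2}{2m}\Big)|{\cal M}|^2,\label{cross}
\end{align}
where $Q\simeq M-m$. The factor $1/6$ accounts for the spin average and the two identical mesons. The largest final momentum is $k_m=\sqrt{4mQ/3}=594$~MeV, and we assume $k,\gamma\ll k_m$. As in Ref.~\cite{He}, the transition is treated to first order, the final mesons are free, and the molecule is for now stable.

The molecule is bound by a contact force in the channel (\ref{wf}). The exact initial state therefore has the form
\begin{align}
|\Psi\rangle={}&\sqrt{4\pi\gamma}\int_{\bm p}\int_{\bm q}\frac{f(\bm p)}{\Delta(\bm p,\bm q)}\,D^\dagger_{\bm p}\nonumber\\
&\times\left(D^\dagger_{\bm q}\bar D^{*\dagger}_{-\bm p-\bm q}-\bar D^\dagger_{\bm q}D^{*\dagger}_{-\bm p-\bm q}\right)|0\rangle,\label{state}
\end{align}
with $\Delta=p^2+q^2+2r\,\bm p\cdot\bm q+\kappa^2$ and $\kappa^2=\gamma^2-c^2k^2$. The polarization $\bm\epsilon$ is conserved by the force and is not shown. The function $f$ obeys the Skorniakov--Ter-Martirosian equation~\cite{STM,Canham}
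\begin{align}
\left(\sqrt{c^2p^2+\kappa^2}-\gamma\right)f(\bm p)=2\pi\int_{\bm q}\frac{f(\bm q)}{\Delta(\bm p,\bm q)}.\label{stm}
\end{align}
The right side exchanges the two $D^0$ mesons. It has half the strength found for two ordinary bosons, because only the first term of Eq.~(\ref{wf}) contains a $D^0$. The IA drops it and sets $f=(2\pi)^3\delta^3(\bm p-\bm k)$, although it contains no small parameter.

The $\rho/\omega$ exchange amplitude of Ref.~\cite{He} for $D^0\bar D^{*0}\to D^0\bar D^0$ has the nonrelativistic form
\begin{align}
V=\frac Gr\,\bm\epsilon\cdot(\bm q_i\times\bm q_f),\qquad G=\frac{\lambda\beta g_V^2|P|}{\sqrt{2mM}}.\label{vertex}
\end{align}
Here $\bm q_{i,f}$ are the initial and final relative momenta of the pair, $\lambda$, $\beta$ and $g_V$ are coupling constants, and
\begin{align}
P=\sum_{i=\rho,\omega}\frac{m_i^2-\Lambda^2}{(q^2-m_i^2)(q^2-\Lambda^2)}.
\end{align}
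To get closed expressions we make the vertex pointlike by fixing the squared momentum transfer at $q^2=-mQ$, its value for a slow spectator. The cancellation and the exponent derived below do not need this step.

A pair in an $S$ wave cannot make the transition, since two pseudoscalars cannot have $J^P=1^+$. The pointlike vertex also vanishes for $D^0D^{*0}\to D^0D^0$, since identical bosons cannot be in a $P$ wave. For the $S$-wave part of $f$, which is all that matters as $k\to0$, Eqs.~(\ref{state}) and (\ref{vertex}) then give
\begin{align}
{\cal M}&=\sqrt{4\pi\gamma}\,G\,\bm\epsilon\cdot(\bm k_1\times\bm k_2)\,[b(k_1)-b(k_2)],\label{amp}\\
r\bm k_i\,b(k_i)&=\int_{\bm p}f(p)\,\frac{\bm p+r\bm k_i}{\Delta(\bm p,\bm k_i)}.\label{bdef}
\end{align}
At threshold the IA gives $b=1/(k_i^2+\gamma^2)$, which is proportional to the wave function of the molecule.

We now solve Eq.~(\ref{stm}) at $k=0$, using a change of variable familiar from the three-boson problem~\cite{Minlos,Gogolin}. Put $p=(\gamma/c)\sinh\xi$ and
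\begin{align}
f=(2\pi)^3\delta^3(\bm p)+\frac{4\pi^2c^3}{\gamma^3}\frac{\phi(\xi)}{\sinh\xi\cosh\xi},\label{fphi}
\end{align}
and extend $\phi$ as an odd function. The angular integral gives a logarithm, which splits because
\begin{align}
&\sinh^2\xi+\sinh^2\xi'\pm2r\sinh\xi\sinh\xi'+c^2\nonumber\\
&\qquad=[\cosh(\xi+\xi')\mp r][\cosh(\xi-\xi')\pm r].
\end{align}
Equation~(\ref{stm}) becomes
\begin{align}
(W-K)\phi=j,\quad W=1-\sech\xi,\quad j=-K'(\xi),\label{main}
\end{align}
where $K$ acts by convolution on the whole line with
\begin{align}
K(\xi)&=\frac1{4\pi rc}\ln\frac{\cosh\xi+r}{\cosh\xi-r}\nonumber\\
&=\frac1{4rc}\int_{-\theta}^{\theta}dt\,K_0(\xi+it),\quad K_0=\frac{\sech\xi}{\pi}.\label{kernel}
\end{align}
With $\hat u(z)=\int d\xi\,e^{z\xi}u(\xi)$, we have $\hat K_0=1/\cos(\pi z/2)$ and
\begin{align}
L(z)\equiv1-\hat K(z)=1-\frac{\sin z\theta}{2rc\,z\cos(\pi z/2)}.\label{L}
\end{align}

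First we show that the rescattering series converges. The form of $\hat K_0$ means that the inverse of $K_0$ is $u\mapsto[u(\xi+i\pi/2)+u(\xi-i\pi/2)]/2$. Simple poles of an odd $u$ at $\pm i\pi/2$ are allowed and give a principal value at $\xi=0$. Consider
\begin{align}
\phi_1=\frac1{\sinh(\xi/2)},\qquad\phi_0=\xi-\frac\pi2\coth\frac\xi2 .
\end{align}
Applying the inverse to $W\phi_1=2\sinh(\xi/2)\sech\xi$ and to $W\phi_0=\xi W-(\pi/2)\tanh\xi$ gives
\begin{align}
K_0\phi_1=\sqrt2\,W\phi_1,\qquad K_0\phi_0=W\phi_0.\label{exact}
\end{align}
The $t$ integral in Eq.~(\ref{kernel}) is now elementary for $K\phi_1$, and the ratio $F_1=K\phi_1/(W\phi_1)$ is
\begin{align}
F_1=\frac{\cosh\xi}{2rc\sinh\frac\xi2}\arctan\frac{2\sqrt2\sin\frac\theta2\sinh\frac\xi2}{\cosh\xi+c-1}.\label{F1}
\end{align}
From $\arctan x\le x$ and $\cosh\xi+c-1\ge c\cosh\xi$,
\begin{align}
F_1(\xi)\le\tau\equiv\frac1{\sqrt2\,c^2\cos(\theta/2)}=0.95056.\label{tau}
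\end{align}
On odd functions, $K$ has the half-line kernel $K(\xi-\xi')-K(\xi+\xi')$. This is nonnegative, because $K$ decreases with $|\xi|$. The Schur test states that a symmetric nonnegative kernel with $Ku\le\tau Wu$ for some $u>0$ obeys $K\le\tau W$ as a quadratic form. Also $K\ge0$, because $\hat K(i\nu)>0$. Hence $W^{-1}K$ has norm at most $\tau<1$ for the norm $(\int W\phi^2)^{1/2}$. The series converges to the unique solution of Eq.~(\ref{main}) with finite norm. This solution is positive for $\xi>0$, and $W\phi=j+K\phi$ is smooth.

Next we find $f$ at large momentum. Since $\hat\jmath=z\hat K$, the transform of Eq.~(\ref{main}) is
\begin{align}
L(z)[z+\hat\phi(z)]=\chi(z)\equiv z+\int d\xi\,\frac{\sinh z\xi}{\cosh\xi}\,\phi(\xi).\label{chi}
\end{align}
On the lines ${\rm Re}\,z=\pm2$ one has $|\hat K|\le\theta/(2rc)<1$, and between them $\hat K\to0$ as $|{\rm Im}\,z|\to\infty$. By the argument principle, $L$ has as many zeros as poles in this strip. The poles are $z=\pm1$, so the only zeros are the real ones $z=\pm s$, with $s=0.60119$~\cite{BH1}.

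The transform of $W\phi$ is $(1/L-1)\chi$. It decays exponentially along vertical lines, so the inversion contour can be moved. Initially $\chi$ is analytic for $|{\rm Re}\,z|<1$, and the pole at $s$ gives the leading term of $\phi$. Inserting this term in Eq.~(\ref{chi}) continues $\chi$ to $|{\rm Re}\,z|<2$, with simple poles at $\pm(1+s)$. A second shift gives
\begin{align}
\phi=\frac N\ell\,e^{-s\xi}\left[1+\frac{2e^{-\xi}}{L(1+s)}+o(e^{-\xi})\right],\label{tail}
\end{align}
where $\ell=-L'(s)=2.1196$ and $N=\chi(s)>0$. Thus $f$ approaches
\begin{align}
f_\infty(p)=\frac{2\pi^2}{\ell}\frac{A}{p^{2+s}},\qquad A=N\Big(\frac{2c}\gamma\Big)^{1-s}.\label{A}
\end{align}

The cancellation of the impulse term follows from the pole of $L$ at $z=1$. Since $\chi$ is regular there, Eq.~(\ref{chi}) forces the continued function $z+\hat\phi(z)$ to vanish at $z=1$. By Eq.~(\ref{fphi}), the integral $\int_{\bm p}f$ cut off at $\xi=\Xi$ equals $1+2\int_0^\Xi d\xi\,\phi\sinh\xi$. At large $\Xi$ this consists of a term proportional to $e^{(1-s)\Xi}$, which is the integral of $f_\infty$, and the constant $1+\hat\phi(1)$. Therefore
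\begin{align}
\int_{\bm p}[f(\bm p)-f_\infty(p)]=0.\label{sum}
\end{align}
The incident wave contributes $+1$ to this integral, and the scattered wave removes it.

Whether or not $P$ is fixed, the amplitude has the form $\sqrt{4\pi\gamma}\int_{\bm p}fH$. At fixed nonzero final momenta, $H(\bm p)$ is smooth and falls at least as $1/p$. The IA is the value $H(0)$. With $\bar H$ the angular average, Eq.~(\ref{sum}) gives
\begin{align}
\int_{\bm p}fH=\int_{\bm p}f_\infty H+\int_{\bm p}(f-f_\infty)[\bar H(p)-H(0)].\label{split}
\end{align}
For all $p>0$, $|f-f_\infty|$ is at most a constant times $\gamma^sp^{-3-s}$. The bracket is bounded and is $O(p^2)$ at small $p$. The second term is thus $O(\gamma^s)$, while the first is proportional to $\gamma^{s-1}$. No term of the impulse order $\gamma^0$ remains, and the leading term grows as the binding becomes weaker.

For the vertex (\ref{vertex}) the leading term can be evaluated. We may set $\kappa=0$, so that $\Delta=(\bm p+r\bm k_i)^2+c^2k_i^2$. In coordinate space, $p^{-2-z}$ becomes $\Gamma(1-z)\sin(\pi z/2)\,x^{z-1}/(2\pi^2z)$. The other factor in Eq.~(\ref{bdef}) becomes a plane wave times the gradient of $e^{-ck_ix}/(4\pi x)$. The radial integral is
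\begin{align}
&\int_0^\infty dx\,x^{z-1}j_1(rx)(1+cx)e^{-cx}\nonumber\\
&\qquad=\frac{\Gamma(z)}{r^2}\left[\frac{\sin[(2-z)\theta]}{2-z}-rc\cos z\theta\right],
\end{align}
where $j_1$ is the spherical Bessel function. So $f=p^{-2-z}$ gives $b=U(z)k_i^{-1-z}/(4\pi)$, with
\begin{align}
U(z)=\frac{\sin[(2-z)\theta]/(2-z)-rc\cos z\theta}{r^3z\cos(\pi z/2)}.
\end{align}
The second term of Eq.~(\ref{tail}) enters through the subtracted integral in Eq.~(\ref{split}), which continues this formula to $z=1+s$. With $U(s)=1.5026$, $U(1+s)=-1.4248$ and $L(1+s)=1.6580$, we obtain for $k_i\gg\gamma$
\begin{align}
b(k_i)=\frac{\pi U(s)}{2\ell}\frac{A}{k_i^{1+s}}\left[1-0.653\frac\gamma{k_i}+o\Big(\frac\gamma{k_i}\Big)\right].\label{b}
\end{align}
Equations~(\ref{amp}), (\ref{A}) and (\ref{b}) determine the momentum distribution. In the region $k_i\lesssim\gamma$ one has $b=O(\gamma^{-2})$, and its share of the rate is only of order $(\gamma/k_m)^{3-2s}$.

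To integrate over phase space, write $y_i=k_i^2/k_m^2=(1+\bm n_i\cdot\bm x)/2$. The $\bm n_i$ are unit vectors at $120^\circ$ to each other, and $\bm x$ is uniform on the unit disk. The total phase space in Eq.~(\ref{cross}) is $m^3Q^2/(24\sqrt3\pi^2)$, and $|\bm k_1\times\bm k_2|^2=3k_m^4(1-x^2)/16$. Hence
\begin{align}
\sigma v=\frac{\sqrt3\,G^2m\gamma k_m^8}{2048\pi}\left\langle|b(k_1)-b(k_2)|^2\right\rangle,\label{rate}
\end{align}
where the average is taken with the weight $1-x^2$. This weight is the projection of the uniform measure on the sphere $S^5$. One finds
\begin{align}
Y(\alpha)\equiv\langle y_i^{-\alpha}\rangle=\frac{24\,\Gamma(5/2-\alpha)}{\Gamma(5/2)\Gamma(5-\alpha)}.
\end{align}
The Funk--Hecke coefficients of $y_i^{-\alpha}$ on $S^5$ are $(-1)^lY(\alpha)(\alpha)_l/(5-\alpha)_l$, with $(\alpha)_l$ the rising factorial. It follows that
\begin{align}
h(\alpha,\alpha')&\equiv\tfrac12\langle(y_1^{-\alpha}-y_2^{-\alpha})(y_1^{-\alpha'}-y_2^{-\alpha'})\rangle\nonumber\\
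&=Y(\alpha+\alpha')-Y(\alpha)Y(\alpha')\nonumber\\
&\quad\times\sum_{l\ge0}\frac{l+2}2\frac{(\alpha)_l(\alpha')_l\,C_l^{(2)}(-\frac12)}{(5-\alpha)_l(5-\alpha')_l}.
\end{align}
The Gegenbauer values $C_l^{(2)}(-\frac12)$ are $n+1$, $-2(n+1)$ and $n+1$ for $l=3n$, $3n+1$ and $3n+2$. With $\alpha=(1+s)/2$, the sums give $h(1,1)=10.04$, $h(\alpha,\alpha)=2.446$ and $h(\alpha,\alpha+\frac12)=15.04$.

To leading order in $\gamma/k_m$, the impulse rate at threshold and the enhancement over it are
\begin{align}
(\sigma v)_{\rm IA}&=\frac{\sqrt3\,h(1,1)}{1024\pi}\,G^2mk_m^4\gamma,\label{IA}\\
{\cal R}\equiv\frac{\sigma v}{(\sigma v)_{\rm IA}}&=\frac{h(\alpha,\alpha)}{h(1,1)}\left[\frac{\pi U(s)}{2\ell}\right]^2|A|^2k_m^{2-2s}\nonumber\\
&=0.302\,|A|^2k_m^{2-2s}.\label{ratio}
\end{align}
Inserting Eq.~(\ref{A}) and keeping the correction in Eq.~(\ref{b}) gives our main result,
\begin{align}
{\cal R}=0.473\,N^2\Big(\frac{k_m}\gamma\Big)^{2-2s}\left[1-8.0\frac\gamma{k_m}+o\Big(\frac\gamma{k_m}\Big)\right].\label{result}
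\end{align}
The threshold rate is proportional to $\gamma^{2s-1}$, that is, to $E_B^{0.101}$. The enhancement does not depend on $G$.

For $k\neq0$, the $S$ wave of Eq.~(\ref{stm}) has the same form at large $p$, so Eq.~(\ref{ratio}) holds with a new value of $A$. By time reversal, $A(k)$ is proportional to the point production amplitude computed numerically in Ref.~\cite{BH1}. Its absolute value can be found exactly at the breakup threshold $k=\gamma/c$, where $\kappa=0$. We use the difference-equation method developed for three bosons at zero energy~\cite{Macek,Mora}.

Put $p=ke^t$ and $f=2\pi^2\varphi(t)/(kp^2)$. Equation~(\ref{stm}) becomes $(1-e^{-t})\varphi=K\varphi$, or
\begin{align}
\hat\varphi(z-1)=L(z)\hat\varphi(z).\label{diff}
\end{align}
The function $\hat\varphi$ is analytic for $-2<{\rm Re}\,z<s$, because $f$ is finite at $p=0$ and falls as $p^{-2-s}$. Up to an overall phase, a unit incident wave with phase shift $\delta_0$ has the singular part $\cos\delta_0\,\delta(t)+\sin\delta_0\,{\rm P}/(\pi t)$. Thus $\hat\varphi\to e^{\pm i\delta_0}$ as ${\rm Im}\,z\to\pm\infty$. For $-1<{\rm Re}\,z<0$ the solution is
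\begin{align}
\ln\hat\varphi(z)=\frac12\int_{-\infty}^{\infty}d\nu\,\cot[\pi(z-i\nu)]\ln L(i\nu).
\end{align}
Indeed, its values on the two edges differ by $\ln L$, and its limits at $\pm i\infty$ are imaginary and opposite. Any other bounded solution differs by a bounded periodic entire factor, which is a constant. The pole of $\hat\varphi(z-1)/L(z)$ at $z=s$ gives $|A|=k^{s-1}\hat\varphi(s-1)$, or
\begin{align}
|A|&=k^{s-1}\exp\int_0^\infty d\nu\,\frac{\sin(2\pi s)\ln L(i\nu)}{\cosh2\pi\nu-\cos2\pi s}\nonumber\\
&=1.085\,(c/\gamma)^{1-s}.\label{breakup}
\end{align}

Finally, the $D^{*0}$ width $\Gamma_*$ limits the time available for rescattering. Every component of Eq.~(\ref{state}) contains one vector meson, so a constant width multiplies all probabilities by $e^{-\Gamma_*t}$. Consider a molecule formed at $t=0$ among $D^0$ mesons at rest, with $E_B\ll\Gamma_*$. We may then set $\gamma=0$ in Eq.~(\ref{stm}).

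Let $\zeta$ be the Laplace variable conjugate to $t$. The transform $\tilde f$ of the scattered wave obeys Eq.~(\ref{stm}) with $\kappa^2=-2i\mu\zeta$, and the incident wave adds the source $2\pi/(\zeta p^2)$. For real $\kappa$, put $p=(\kappa/c)\sinh\xi$ and $\varphi=\zeta(\kappa/c)^2\tilde f\sinh\xi\cosh\xi$. Then
\begin{align}
(1-K)\varphi=\frac{2\pi}{\kappa\sinh\xi},\qquad\hat\varphi=\frac{2\pi^2\tan(\pi z/2)}{\kappa L(z)}.
\end{align}
The pole at $z=s$ gives $\tilde A=\tan(\pi s/2)(2c)^{-s}\kappa^{s-1}/\zeta$. Continuing in $\kappa$ and inverting the transform,
\begin{align}
|A(t)|=\frac{\tan(\pi s/2)}{(2c)^s\,\Gamma(\frac{3-s}2)}\Big(\frac t{2\mu}\Big)^{(1-s)/2}.
\end{align}
The mean rate over the life of the molecule follows from Eq.~(\ref{ratio}), with $|A|^2$ replaced by
\begin{align}
\Gamma_*\int_0^\infty dt\,e^{-\Gamma_*t}|A(t)|^2=1.02\,(2\mu\Gamma_*)^{s-1}.\label{life}
\end{align}

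\section{Numerical results}

It remains to determine $N$. The rescattering series converges slowly, because $W^{-1}K$ has an eigenvalue near 1. We treat the direction $\phi_1$ exactly and bound the rest.

Write $\phi=\phi_1g$ with $g$ even. Since $W\phi_1^2=2\sech\xi$, the natural inner product is $(g,g')=\int d\xi\,gg'/(\pi\cosh\xi)$, for which $(1,1)=1$. Define $Bg=K(\phi_1g)/(W\phi_1)$. This operator is self-adjoint and nonnegative, and $B1=F_1$. Also define
\begin{align}
F_2=\frac{\cosh\frac\xi2\cosh\xi}{c(\cosh^2\xi-r^2)},\qquad F_3=\frac{\sinh s\xi}{2\sinh\frac\xi2}.
\end{align}
Equation~(\ref{main}) reads $(1-B)g=F_2/(2\pi)$. From $N=\chi(s)$, and from $f\to-4\pi a_{DX}/p^2$ at small $p$, we obtain
\begin{align}
N&=s+(F_3,(1-B)^{-1}F_2),\nonumber\\
\gamma a_{DX}&=-c^{-2}-c\,(F_2,(1-B)^{-1}F_2).\label{Na}
\end{align}

Let $B_\perp$ be the compression of $B$ to functions of zero mean. To bound it, we start from $K_0$. Its half-line kernel is $(2/\pi)\sinh\xi\sinh\xi'/(x+x')$, where $x=\sinh^2\xi+\frac12$. The function $\phi_0$ increases on the half-line and has one zero $\xi_0$. With $x_0=x(\xi_0)$,
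\begin{align}
\frac1{x+x'}={}&\frac{2x_0}{(x+x_0)(x'+x_0)}\nonumber\\
&+\frac{x-x_0}{x+x_0}\,\frac1{x+x'}\,\frac{x'-x_0}{x'+x_0}.
\end{align}
The first term gives an operator of rank one. It annihilates $\phi_0$, because its action is proportional to $(K_0\phi_0)(\xi_0)$, which vanishes by Eq.~(\ref{exact}). The second term becomes a nonnegative kernel when multiplied on both sides by the sign of $\phi_0$, and it then maps $|\phi_0|$ to $W|\phi_0|$. By the Schur test it is at most $W$. So the spectrum of $W^{-1}K_0$ above 1 consists of at most one simple eigenvalue. This is the eigenvalue $\sqrt2$ of $\phi_1$, and $K_0\le W$ on the complement of $\phi_1$.

The remainder of $K$ is
\begin{align}
K-\frac{K_0}{2c}=\frac1{2\pi c}\sum_{n\ge1}\frac{r^{2n}}{2n+1}\sech^{2n+1}\xi .
\end{align}
It decreases with $|\xi|$, so the Schur test with $\phi_1$ bounds it by $[\tau-1/(\sqrt2c)]W$. Adding the two parts,
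\begin{align}
0\le B_\perp\le\frac1{2c}+\tau-\frac1{\sqrt2c}=0.71423<\frac57 .\label{gap}
\end{align}

Let $\bar F_i=(1,F_i)$ and $\delta F_i=F_i-\bar F_i$. Define $C_{ij}=(\delta F_i,\delta F_j)$ and $R_{ij}=(\delta F_i,(1-B_\perp)^{-1}\delta F_j)$. Block inversion gives the identity
\begin{align}
(F_i,(1-B)^{-1}F_2)=R_{i2}+\frac{(\bar F_i+R_{i1})(\bar F_2+R_{12})}{1-\bar F_1-R_{11}}.\label{block}
\end{align}
By Eq.~(\ref{gap}), $(1-B_\perp)^{-1}$ lies between $1$ and $7/2$, so
\begin{align}
\left|R_{ij}-\tfrac94C_{ij}\right|\le\tfrac54\sqrt{C_{ii}C_{jj}}.\label{Rij}
\end{align}

Only single integrals of elementary functions remain:
\begin{align}
(\bar F_1,\bar F_2,\bar F_3)&=(0.89441,\ 0.95056,\ 0.62636),\nonumber\\
10^3\,C&=\begin{pmatrix}1.577&16.26&-1.16\\16.26&171.2&-13.79\\-1.16&-13.79&2.06\end{pmatrix}.\label{moments}
\end{align}
Two of them are $\bar F_2=\tau$ and $\bar F_3=\sqrt2\sin\frac{\pi s}2/(1+\sqrt2\cos\frac{\pi s}2)$. The others follow by hand from the trapezoidal rule with step $1/2$, which converges exponentially for these analytic integrands. As checks, the rule reproduces $\bar F_2$ to $10^{-5}$, and the Fourier representation $\bar F_1=\int d\nu\,\tanh^2(\pi\nu)\hat K(i\nu)$ gives the same five digits. Equations~(\ref{Na}) and (\ref{block})--(\ref{moments}) give
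\begin{align}
6.3<N<6.9,\qquad-10.8<\gamma a_{DX}<-9.3 .\label{bounds}
\end{align}
The second interval contains the value $-9.7$ of Ref.~\cite{Canham}, which was not used as input.

For the absolute cross section we take the parameters of Ref.~\cite{He}: $\beta=0.9$, $\lambda=0.56$~GeV$^{-1}$, $g_V=5.9$ and $\Lambda=1$~GeV. They give $|P|=0.713$~GeV$^{-2}$ and $G=4.57$~GeV$^{-4}$. The leading terms at threshold are
\begin{align}
\sigma_{\rm IA}&=2.7\times10^2~{\rm b}\ \frac{1~{\rm eV}}{p_1}\Big(\frac{E_B}{0.1~{\rm MeV}}\Big)^{1/2},\\
\sigma&=(1.1\pm0.1)\times10^5~{\rm b}\ \frac{1~{\rm eV}}{p_1}\Big(\frac{E_B}{0.1~{\rm MeV}}\Big)^{0.101}.\label{number}
\end{align}
The error reflects only Eq.~(\ref{bounds}). The correction in Eq.~(\ref{result}) lowers $\sigma$ by 19\% at $E_B=0.1$~MeV. The total amplitude written in Ref.~\cite{He} does not carry the factor $1/\sqrt2$ of Eq.~(\ref{wf}). With that normalization our $\sigma_{\rm IA}$ would be $5\times10^2$~b, consistent with the order of magnitude quoted there.

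\begin{table}[t]
\caption{Leading-order enhancement ${\cal R}$ of the $S$-wave rate over the threshold rate in the IA. The last row uses $\Gamma_*=55$~keV~\cite{Guo}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Case&$E_B$ (MeV)&Eq.&${\cal R}$\\\hline
Stable, $k\to0$&0.05&(\ref{A})&490--590\\
Stable, $k\to0$&0.1&(\ref{A})&375--450\\
Stable, $k\to0$&0.2&(\ref{A})&280--340\\
Stable, $k=\gamma/c$&0.1&(\ref{breakup})&6.4\\
Short-lived, $k\to0$&$\ll\Gamma_*$&(\ref{life})&7.8
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects the enhancements. The $1/v$ law (\ref{number}) requires $k|a_{DX}|\ll1$, which means $p_1\ll2$~MeV for $E_B=0.1$~MeV. At the breakup threshold, $p_1=23.5$~MeV, the product $\sigma v$ has fallen by a factor between 58 and 71. The last row shows that much of the threshold enhancement needs a long-lived molecule. The physical $X(3872)$ may have $E_B\sim\Gamma_*$, between the two limits solved here, so the factor 400 should not be applied to it directly.

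The momentum distribution also changes. For $\gamma\ll k_i\ll k_m$, Eqs.~(\ref{amp}) and (\ref{b}) give $d\sigma/dk_i\propto k_i^{2-2s}=k_i^{0.80}$ for the slow $D^0$, whereas the IA gives a flat spectrum. Rescattering therefore moves the spectator to higher momenta.

These rates allow an estimate for the chain reaction. Each reaction adds two mesons, and the density of molecules decays at least as fast as $n_0e^{-\Gamma_*t}$. With a common rate $\sigma v$, a meson population is then multiplied by at most $\exp(2n_0\sigma v/\Gamma_*)$. Take $E_B=0.1$~MeV and $n_0=3/(4\pi a^3)$, the density at which the molecules overlap. Assign to every meson the threshold rate of a stable molecule, $\sigma v=0.06$~mb. The exponent is only $4\times10^{-3}$. This estimate does not treat the fast mesons separately, but it shows that a chain reaction would need a rate several hundred times larger.

The results above are derived within the zero-range model. Like Ref.~\cite{He}, we use this model up to momenta near $k_m$, although the charged channels matter above about 130~MeV~\cite{Canham}. The absolute numbers are therefore model dependent. By the argument of Ref.~\cite{Petrov}, short-distance physics is expected to change only a common factor as $E_B\to0$, leaving the exponent and the ratios between the rows of Table~\ref{tab}. At finite $E_B$, range corrections to $N$ are amplified by the small denominator $1-\bar F_1\simeq0.1$, and we have not calculated them.

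\section{Summary}

We have calculated the fission-like process $D^0X(3872)\to D^0D^0\bar D^0$ with the binding force acting on the projectile to all orders. At threshold the rescattering series converges, and its sum cancels the impulse amplitude. The remaining amplitude is given by Eqs.~(\ref{amp}), (\ref{A}) and (\ref{b}), and the rate by Eq.~(\ref{result}), with $6.3<N<6.9$. The cross section scales as $E_B^{0.101}$ and is about 400 times the impulse value for a stable molecule bound by 0.1~MeV. The enhancement is about 6 at the breakup threshold and about 8 in the short-lived limit. None of these rates comes close to sustaining a chain reaction.

Charge conjugation gives the same results for a $\bar D^0$ beam. For other shallow molecules, the exchange term must likewise be kept whenever the projectile is identical to a constituent. If the $T_{cc}^+$ is treated as a pure $D^0D^{*+}$ state, for example, this term is twice as strong. Then $L(0)<0$ and the system is in the Efimov regime, where a three-body parameter is needed and our bounds do not apply.

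\end{document}
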